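# Large solutions for subordinate spectral Laplacian in rough domains and without scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study large solutions of $\phi(-\Delta|_D)u=-f(u)$, where $\phi$ is any unbounded complete Bernstein function and $D\subset\mathbb R^d$, $d\ge1$, is a bounded domain with a thick complement, for instance a Lipschitz domain. Under the usual integrability condition, a large solution exists if and only if a one-dimensional Volterra equation has one. A maximal large solution exists if and only if an explicit Keller–Osserman integral converges. Under a doubling condition, the Volterra equation also decides uniqueness. None of these properties depends on $D$ or $d$. We show that the solution constructed by Biočić and Wagner is unique and find its explosion rate. In general, uniqueness can fail even for a power nonlinearity.

## 1. Introduction

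Let $D\subset\mathbb R^d$, $d\ge1$, be a bounded domain and $f:[0,\infty)\to[0,\infty)$. We study nonnegative solutions of
$$\phi(-\Delta|_D)u=-f(u)\ \text{ in }D,\qquad \frac{u}{P^\phi_D\sigma}=\infty\ \text{ on }\partial D,\tag{1.1}$$
which are called large solutions. Here
$$\phi(\lambda)=b\lambda+\int_0^\infty(1-e^{-\lambda t})\mu(t)\,dt$$
is a complete Bernstein function, and $-\phi(-\Delta|_D)$ generates a subordinate killed Brownian motion. In a smooth domain, $P^\phi_D\sigma$ is the Poisson potential of the surface measure. The model case $\phi(\lambda)=\lambda^s$ is the spectral fractional Laplacian.

We assume that $f(0)=0$, that $f>0$ on $(0,\infty)$, and that for some $0<m\le M$
$$\Lambda^{1+m}f(y)\le f(\Lambda y)\le\Lambda^{1+M}f(y),\qquad y\ge0,\ \Lambda\ge1.\tag{F}$$
Put
$$\bar\mu(t)=\int_t^\infty\mu,\qquad f_1(y)=\frac{f(y)}y,\qquad \pi(t)=\frac1{t\phi(1/t)},\qquad U(t)=f_1^{-1}(\phi(1/t)).$$
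Two integral conditions will appear:
$$\int_0^1f(\pi(t))\,dt<\infty,\tag{I}$$
$$\int_0^1\Big[U(t)+f^{-1}\Big(\frac{\bar\mu(t)}t\Big)\Big]dt<\infty.\tag{KO}$$
Each has a stronger, scale-invariant form:
$$\int_0^tf(j\pi(s))\,ds\lesssim tf(j\pi(t)),\qquad t\le1\le j,\tag{I$^+$}$$
$$\int_0^tU(s)\,ds\lesssim tU(t),\qquad t\le1.\tag{KO$^+$}$$

Large solutions for the Laplacian go back to Keller [10] and Osserman [13]. For the restricted fractional Laplacian see [1, 6], for more general restricted operators [7], and for mixed local and non-local operators [11]. Moderate solutions for spectral operators are treated in [2, 3, 5].

Abatangelo and Dupaigne [2] solved (1.1) for $\phi(\lambda)=\lambda^s$ and $f(y)=y^p$ with $1+s<p<1/(1-s)$. The closest result to ours is the main theorem of Biočić and Wagner [4]. It assumes that $d\ge3$, that $D$ is $C^{1,1}$, and that for some $\delta_1,\delta_2\in(0,1)$
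$$\lambda^{\delta_1}\phi(t)\lesssim\phi(\lambda t)\lesssim\lambda^{\delta_2}\phi(t),\qquad \lambda,t\ge1.\tag{WSC}$$
It also assumes (F), (I), an equivalent form of (KO$^+$), some smoothness of $f$, and a further growth condition. Its conclusion is that (1.1) has a solution bounded by $CU(\delta^2)$, where $\delta$ is the distance to the boundary. That solution is shown in [4] to be minimal. Uniqueness and the existence of a maximal solution are left open there.

We drop (WSC), allow a drift $b$, and work in every dimension and in rough domains. The problem is reduced to the Volterra equation
$$\frac{d}{dt}\big(bg+\bar\mu*g\big)=-f(g)\quad\text{on }(0,\infty).\tag{1.2}$$
A nonincreasing solution $g\ge0$ that is integrable near $0$ is called a *profile*. It is *large* if $\int_0^1f(g)=\infty$. We prove the following.

- Under (I), problem (1.1) has a solution if and only if a large profile exists. It has a maximal solution if and only if (KO) holds (Theorem 4.6).
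- Suppose in addition that either (KO$^+$) holds or
$$\bar\mu(t/2)\lesssim\bar\mu(t),\qquad t\le1.\tag{D}$$
Then the profiles also decide uniqueness (Theorem 4.7). Condition (D) follows from (WSC).
- Under (KO$^+$) or (I$^+$), conditions (I) and (KO) are necessary and sufficient for existence. This covers all regularly varying $\phi$ and $f$. Under (KO$^+$) the solution is unique, which answers both questions of [4] in the setting of its main theorem. Under (WSC) we find the two-sided explosion rate (Theorem 4.8).
- In general (KO) is not necessary for existence, and (I) together with (KO) does not imply uniqueness. Both failures occur under (WSC) with $f(y)=y^{3/2}$ (Theorem 4.10).

Two restrictions remain. The general existence criterion assumes (I), as [4] does. The uniqueness criterion assumes (D) or (KO$^+$). We do not have criteria without these assumptions.

The proofs use no Green function estimates. If $\tau$ is the Brownian exit time from $D$, the map $g\mapsto\mathbb E_xg(\tau)$ turns profiles into subsolutions. Upper bounds come from a maximum principle for sequences indexed by dyadic boundary layers.

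Several ingredients have precedents. Approximation by finite boundary data follows [2, 4]. The link between harmonic functions of killed and of subordinate killed Brownian motion is due to [9]. The use of log-convex kernels to prove monotonicity goes back to Friedman [8]. The last step of the uniqueness proof adapts an argument of Marcus and Véron [12].

Section 2 contains the assumptions and the basic inequalities. Section 3 studies profiles, and Section 4 proves the theorems.

### Notation

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants may depend on $D,\phi,f$. In Subsections 4.3 and 4.4 they may also depend on the profiles and solutions at hand. Convolution is taken on the half-line. Relations between functions on $D$ hold almost everywhere. We set $t_k=4^{-k}$, $\phi_k=\phi(1/t_k)$ and $\theta=m/(1+m)$.

## 2. Preliminaries

### 2.1. Assumptions

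Let $W$ be Brownian motion with generator $\Delta$, let $\tau$ be its exit time from $D$, and let $P_t$ be the killed semigroup. Throughout we assume (F) and
$$\inf_{x\in D}\mathbb P_x(\tau\le\delta(x)^2)>0.\tag{T}$$
Condition (T) holds if $|B(z,r)\setminus D|\gtrsim r^d$ for $z\in\partial D$ and $r\le\operatorname{diam}D$, as one sees by looking at $W$ at time $\delta(x)^2$. Thus Lipschitz domains and the von Koch snowflake are allowed.

The function $\phi$ is an unbounded complete Bernstein function with $\phi(0+)=0$. By [14, Chapters 6 and 7],
$$\phi(\lambda)=b\lambda+\int_{(0,\infty)}\frac{\lambda}{\lambda+a}\rho(da),\qquad \bar\mu(t)=\int e^{-at}\rho(da),$$
and $1/\phi$ is the Laplace transform of a completely monotone function $\mathfrak u$. Completely monotone functions are log-convex.

Put $K(t)=b+\int_0^t\bar\mu$. Since $t\phi(1/t)=b+\int_0^\infty e^{-s/t}\bar\mu(s)\,ds$, and $\mathfrak u$ is nonincreasing,
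$$\tfrac12t\phi(1/t)\le K(t)\le3t\phi(1/t),\qquad \mathfrak u\le3\pi.\tag{2.1}$$

Under (WSC) we have $K(\varepsilon t)\le K(t)/2$ for a small $\varepsilon$ and all $t\le1$. Hence $t\bar\mu(\varepsilon t)\ge K(t)/2$, and so $\bar\mu(t)\asymp\phi(1/t)$ for $t\le1$. In particular (D) holds.

By (F), $f$ is locally Lipschitz and superadditive, $f^{-1}$ is subadditive, and $f^{-1}(\Lambda y)\le\Lambda^{1-\theta}f^{-1}(y)$ for $\Lambda\ge1$. Also, for $y\ge0$, $y_0>0$, $\Lambda\ge1$ and $\varepsilon>0$,
$$f(y)\ge\Lambda^mf_1(y_0)(y-\Lambda y_0),\qquad \phi(1/t)y\le f(\varepsilon y)+C_\varepsilon f(U(t)).\tag{2.2}$$
For the second inequality, distinguish whether $\varepsilon f_1(\varepsilon y)\ge\phi(1/t)$, and use $f(U(t))=\phi(1/t)U(t)$.

### 2.2. The operator and the notion of solution

Let $\varphi>0$ be the first Dirichlet eigenfunction, with eigenvalue $\lambda_1$ and $\int\varphi=1$. Put $L^1_\varphi=L^1(D,\varphi\,dx)$. The operator $L=\phi(-\Delta|_D)$ acts on $\xi\in C_c^\infty(D)$ by
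$$L\xi=-b\Delta\xi+\int_0^\infty(\xi-P_t\xi)\mu(t)\,dt.$$
Since $P_t\xi-\xi=\int_0^tP_s\Delta\xi\,ds$, we have $|\xi-P_t\xi|\le C_\xi(1\wedge t)\varphi$. Hence $Lu$ is a distribution for every $u\in L^1_\varphi$.

A *solution* is a function $0\le u\in L^1_\varphi$ with $f(u)\in L^1_{loc}$ and $Lu+f(u)=0$. Subsolutions and supersolutions are defined with $\le$ and $\ge$. Put
$$\mathcal Eg(x)=\mathbb E_xg(\tau),\qquad P^\phi_D\sigma=\mathcal E\mathfrak u.$$
A function $u$ is *large* if $\operatorname{ess\,inf}_{\{\delta<r\}}u/P^\phi_D\sigma\to\infty$ as $r\to0$.

In a $C^{1,1}$ domain these are the notions of [4], with the pointwise boundary condition. Indeed, there $\varphi\asymp\delta$, and the inward normal derivative of the heat kernel integrates over $\partial D$ to the density of $\tau$. When $\mu=0$, the requirement $u\in L^1_\varphi$ excludes some classical large solutions.

We use the standard facts
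$$\mathbb P_x(\tau\le t)\le Ce^{-c\delta(x)^2/t},\qquad \int_D\mathcal Eg\,\varphi=\lambda_1\int_0^\infty g(t)e^{-\lambda_1t}dt.\tag{2.3}$$
By (T), $\mathcal Eg\gtrsim g(\delta^2)$ for every nonincreasing $g\ge0$. In particular, large functions tend to infinity at the boundary.

**Lemma 2.1.** The function $\omega(t)=\int_{\{\delta^2\le t\}}\varphi$ satisfies $\omega(t)\asymp t$ for $t\le1$.

*Proof.* By (T) and (2.3), $\omega(t)\lesssim1-e^{-\lambda_1t}\le\lambda_1t$ for all $t$. Splitting $D$ dyadically then gives
$$1-e^{-\lambda_1t}\le\omega(Rt)+Ct\sum_{i\ge0}2^iRe^{-c2^iR}.$$
Take $R$ large. ∎

### 2.3. Comparison and solvability

**Lemma 2.2 (Kato's inequality).** If $w\in L^1_\varphi$, $\zeta\in L^1_{loc}$ and $Lw\le\zeta$, then $Lw^+\le\zeta\mathbf 1_{\{w>0\}}$.

*Proof.* Fix $\Omega\subset\subset D$ and $r<\operatorname{dist}(\Omega,\partial D)$. Let $p^r_t$ be the radial density at time $t$ of Brownian motion started at $0$ and killed on leaving $B(0,r)$. Put
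$$L_r\xi=-b\Delta\xi+\int_0^\infty(\xi-p_t^r*\xi)\mu(t)\,dt.$$
This operator is symmetric, translation invariant and of range $r$.

The heat kernel of $D$ dominates $p_t^r(y-x)$ for $x\in\Omega$. Hence, for $\xi\in C_c^\infty(\Omega)$, the difference $L_r\xi-L\xi$ is given by a nonnegative kernel, and it is bounded by $C_\xi\varphi$. Thus $L_rw=Lw+\mathcal Kw$ in $\Omega$, for a positive operator $\mathcal K:L^1_\varphi\to L^1_{loc}(\Omega)$.

Let $\Gamma$ be smooth and convex, with $\Gamma(0)=0$ and $0\le\Gamma'\le1$. The mollifications of $w$ satisfy
$$L_r\Gamma(w_\varepsilon)\le\Gamma'(w_\varepsilon)L_rw_\varepsilon\le\Gamma'(w_\varepsilon)(\zeta+\mathcal Kw)_\varepsilon.$$
Let $\varepsilon\to0$ and then $\Gamma'\to\mathbf 1_{(0,\infty)}$. We obtain $L_rw^+\le\zeta\mathbf 1_{\{w>0\}}+\mathcal Kw^+$, which is the claim. ∎

Fix an integer $N\ge1$, to be chosen in Subsection 4.1. For $k\ge1$, a function $w$ and a summable sequence $y$, put
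$$D_k=\{2^{-k-1}<\delta\le2^{-k}\},\qquad a_k(w)=\int_{D_k}w\varphi,$$
$$\beta_k=\int_0^\infty\Big(1\wedge\frac s{t_k}\Big)^N\mu(s)\,ds,\qquad \mathcal A_k(y)=\phi_ky_k+\beta_k\sum_{l\ge k}y_l.$$
Note that $\beta_k\lesssim\phi_k$.

**Lemma 2.3.** There is $C_1$ such that, if $0\le w\in L^1_\varphi$, $0\le e\in L^1_{loc}$ and $Lw+e\le0$, then
$$\int_{\{\delta>2^{-k}\}}\big(\phi(\lambda_1)w+e\big)\varphi\le C_1\mathcal A_k(a(w)),\qquad k\ge1.$$

*Proof.* Harnack's inequality and the interior gradient estimate give $|\nabla\varphi|\lesssim\varphi/\delta$. Let $r=2^{-k}$ and $\frac12\le a<a'\le1$. Mollifying an indicator gives a cutoff $\chi$ that vanishes on $\{\delta\le ar\}$, equals $1$ on $\{\delta\ge a'r\}$, and satisfies $\Delta(\varphi\chi)\le Ct_k^{-1}\varphi\mathbf 1_{\{\delta>ar\}}$. Therefore
$$P_t(\varphi\chi)\le\varphi\chi+Ct_k^{-1}\int_0^tP_s(\varphi\mathbf 1_{\{\delta>ar\}})\,ds.\tag{2.4}$$
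Take $\xi=\varphi\chi$ with $a=\frac34$ and $a'=1$. We always have $P_t\xi\le e^{-\lambda_1t}\varphi$. We estimate $L\xi$ in three regions.

- On $\{\delta>r\}$, this gives $L\xi\ge\phi(\lambda_1)\varphi$.
- On $D_k$, (2.4) gives $P_t\xi-\xi\lesssim(1\wedge t/t_k)\varphi$. Hence $-L\xi\lesssim\varphi K(t_k)/t_k\lesssim\phi_k\varphi$.
- On $\{\delta\le r/2\}$, iterate (2.4) with $N$ nested cutoffs that vanish there. This gives $P_t\xi\lesssim(1\wedge t/t_k)^N\varphi$, so $-L\xi\lesssim\beta_k\varphi$.

Now test the inequality with $\xi$. ∎

**Lemma 2.4.** If a subsolution $\underline u$ and a supersolution $\bar u$ satisfy $\underline u\le\bar u$ near $\partial D$, then $\underline u\le\bar u$ in $D$. This remains true for functions that change sign, with $f=0$ on $(-\infty,0)$.

*Proof.* By Lemma 2.2, $L(\underline u-\bar u)^+\le0$. Apply Lemma 2.3 with large $k$. ∎

**Lemma 2.5.** Let $\gamma(x,z)$ be locally integrable in $x$, and continuous and nondecreasing in $z\ge0$, with $\gamma(x,0)=0$. For every bounded $\zeta\ge0$ there is a bounded $z\ge0$ with $Lz+\gamma(\cdot,z)=\zeta$. It can be chosen nondecreasing in $\zeta$.

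*Proof.* The resolvent $R_n=(L+n)^{-1}$, $n\ge0$, is positive and has norm $1/(n+\phi(\lambda_1))$ on $L^1_\varphi$. Also $R_01=\int_0^\infty P_t1\,\mathfrak u(t)\,dt$ is bounded. The functions
$$\gamma_n(x,z)=\inf_{0\le y\le z}\big(\gamma(x,y)+n(z-y)\big)$$
are nondecreasing and $n$-Lipschitz in $z$, and they increase to $\gamma$.

For $n'\ge n$, the map $z\mapsto R_{n'}(\zeta+n'z-\gamma_n(\cdot,z))$ is an order-preserving contraction of the positive cone of $L^1_\varphi$. By the resolvent identity, its fixed point $z_n$ is characterized by $z_n=R_0(\zeta-\gamma_n(\cdot,z_n))$, so it does not depend on $n'$. Hence $z_n$ decreases in $n$, increases in $\zeta$, and satisfies $z_n\le R_0\zeta$. Let $n\to\infty$, using Dini's theorem in $z$ and dominated convergence. ∎

## 3. Profiles

We also need solutions of (1.2) with a mass $\eta\ge0$ at the origin. Let $g\ge0$ be nonincreasing, right-continuous and integrable near $0$. Consider
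$$v=bg+\bar\mu*g+\eta\bar\mu,\qquad v'=-f(g),\qquad h(t)=\eta+\int_0^tg.\tag{3.1}$$
The first two identities hold almost everywhere, and $v$ is locally absolutely continuous on $(0,\infty)$. We call $v$ the *flux* and $h$ the *mass*. Profiles are the case $\eta=0$, and a profile is large exactly when $v(0+)=\infty$.

**Lemma 3.1.** Let (3.1) hold. For $t>0$, with constants depending only on $m$ and $M$,
$$\max\{Kg,\bar\mu h\}(t)\le v(t)\le\min\Big\{\frac{K(t)h(t)}t,\ \bar\mu(t/2)h(t)+K(t)g(t/2)\Big\},\tag{3.2}$$
$$v(t)\gtrsim\phi(1/t)\min\{tU(t),h(t)\}\qquad\text{if }tg(0+)\ge\eta,\tag{3.3}$$
$$\int_0^tg\lesssim\int_0^t\Big[U(s)+f^{-1}\Big(\frac{h(t)\bar\mu(s)}s\Big)\Big]ds,\tag{3.4}$$
$$\int_0^tf^{-1}\Big(\frac{v(s)}s\Big)ds\lesssim\int_0^tg+tf^{-1}\Big(\frac{v(t)}t\Big).\tag{3.5}$$

*Proof.* The bounds (3.2) follow from monotonicity, from $tv(t)\le\int_0^tv\le K(t)h(t)$, and from splitting the convolution at $t/2$.

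For (3.3), write $K=K(t)$ and $h=h(t)$, and assume $h>0$. We first find $r\le t$ with
$$K(r)\ge K/2,\qquad v(r)\ge Kh/(8t).$$
If $b\ge K/2$, any small $r$ works, because $h\le2tg(0+)$. Otherwise choose $r$ with $K(r)=K/2$, so that $\bar\mu(r)\ge K/(2t)$. Then either $h(r)\ge h/2$ or $g(r)\ge h/(2t)$, and (3.2) applies in both cases.

Let $y=\varepsilon\min\{U(t),h/t\}$ with $\varepsilon\le1/8$. If $v(t)<Ky$, there is $r'\in[r,t]$ with $v(r')=Ky$. On $[r',t]$ we have $g\le2v/K\le2y$. Hence
$$v(t)\ge Ky-tf(2y)\ge Ky\big(1-4(2\varepsilon)^m\big).$$
A small $\varepsilon$ gives (3.3).

For (3.4), note that $sf(g(2s))\le v(s)$. By (3.2) and (2.2), for $s\le t$,
$$g(2s)\le f^{-1}\big(h(t)\bar\mu(s/2)/s\big)+\tfrac18g(s/2)+CU(s).$$
Integrate over $(0,t)$ and absorb the middle term.

For (3.5), put $s_i=2^{-i}t$. Then $v(s_i)\le v(t)+\sum_{l=1}^is_lf(g(s_l))$, so
$$s_if^{-1}\big(v(s_i)/s_i\big)\le2^{-i\theta}tf^{-1}\big(v(t)/t\big)+\sum_{l=1}^i2^{-(i-l)\theta}s_lg(s_l).$$
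Sum over $i$. ∎

An *extended profile* is a pair $(g,\eta)$ that satisfies (3.1) and the inequality in (3.3) for all $t$. Every profile is one. A nonzero extended profile has $g>0$ everywhere. Otherwise $v$ would be eventually constant and tend to $0$, contrary to (3.3).

**Lemma 3.2.**

(i) For all $T,\Lambda>0$ there is an extended profile with $h(T)=\Lambda$. If (KO) fails, it has $\eta=0$.

(ii) Under (I) there are profiles $g_1\le g_2\le\cdots$ with $v_j(0+)=j$, $g_j\le j\mathfrak u$, and $g_j(t)/\mathfrak u(t)\to j$ as $t\to0$.

*Proof.* Define $\phi_n$ by restricting $\rho$ to $(0,n]$ and taking the drift
$$b_n=b+\frac1n+\int_{(n,\infty)}a^{-1}\rho(da).$$
Then $\phi_n\to\phi$, $K_n\ge K$, $K_n\to K$ uniformly, and $\mu_n\le n\bar\mu_n$. For $\phi_n$, (3.1) is the initial value problem
$$b_ng'(t)=\int_0^t\big(g(s)-g(t)\big)\mu_n(t-s)\,ds+\eta\mu_n(t)-\bar\mu_n(t)g(t)-f(g(t)).$$
Take $g(0)>0$ with $g(0)\ge n\eta$. The solution is positive, depends continuously on the data, and increases with $g(0)$. Also $g'(0)<0$.

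Suppose that $g'$ has a first zero $t_0$. Then $\mu_n\ne0$, and log-convexity of $\mu_n$ and $\bar\mu_n$ gives
$$\frac{\mu_n'(r)}{\mu_n(r)}\le-\frac{\mu_n(t_0)}{\bar\mu_n(t_0)},\qquad r\le t_0.$$
Differentiating the equation at $t_0$, we find
$$b_ng''(t_0)\le-\frac{\mu_n}{\bar\mu_n}\big(\bar\mu_ng+f(g)\big)(t_0)+(\mu_ng)(t_0)<0.$$
This is impossible at a first zero of $g'$. So $g$ is decreasing and global.

(i) Take $g(0)=n\eta$. The mass at time $T$ lies between $\eta$ and $(1+nT)\eta$, so it equals $\Lambda$ for some $\eta$. Denote this solution by $(g^n,h^n,v^n)$.

By monotonicity and (3.2), these functions are locally bounded on $(0,\infty)$, uniformly in $n$. By Helly's theorem, along a subsequence $g^n\to g$ almost everywhere, $h^n\to\eta+\int_0^\cdot g$ for some $\eta\ge0$, and $v^n\to v$ with $v'=-f(g)$. Passing to the limit in
$$\int_s^tv^n=(K_n*dh^n)(t)-(K_n*dh^n)(s)$$
gives (3.1), where $dh^n$ includes the atom at $0$. Inequality (3.3) holds for the approximants when $t\ge1/n$, so it passes to the limit.

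Suppose that $\eta>0$. By (3.5), $f^{-1}(v(s)/s)$ is integrable near $0$. Since $v\ge\eta\bar\mu$, so is $f^{-1}(\bar\mu(s)/s)$. By (3.3), $y=\min\{U,\eta/s\}$ satisfies $f(y)\le\phi(1/s)y\lesssim v/s$, so $y$ is integrable too. As $y$ is nonincreasing, $sy(s)\to0$, and therefore $y=U$ near $0$. Thus (KO) holds.

(ii) Take $\eta=0$ and $g(0)=j/b_n$. Then $g^n\le j/K_n\le2j\pi$. By (I) and dominated convergence, a diagonal subsequence gives ordered profiles with $v_j(t)=j-\int_0^tf(g_j)$. Since $b\mathfrak u+\bar\mu*\mathfrak u=1$, this means that
$$g_j=j\mathfrak u-\mathfrak u*f(g_j).$$
For $s\le t/2$, log-convexity gives $\mathfrak u(t-s)/\mathfrak u(t)\le(\mathfrak u(\theta s)/\mathfrak u(s))^{1+m}$. Hence
$$f(j\mathfrak u(t-s))\mathfrak u(s)\le f(j\mathfrak u(s))\mathfrak u(t-s)\le\mathfrak u(t)f(j\mathfrak u(\theta s)),$$
where the first step uses that $f_1$ increases. By (I) and (2.1),
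$$\big(\mathfrak u*f(j\mathfrak u)\big)(t)\le2\mathfrak u(t)\int_0^{t/2}f(j\mathfrak u(\theta s))\,ds=o(\mathfrak u(t)).\qquad∎$$

Under (I), put $g_\infty=\lim g_j$. If $g_\infty$ is integrable near $0$, then it is a large profile by monotone convergence. In that case $\mathcal Eg_\infty$ is large, because $g_\infty\ge j\mathfrak u-C_j$ for all $j$ and $\mathcal Eg_\infty\to\infty$ at the boundary.

**Lemma 3.3.** For all profiles and $t\le1$, with uniform constants:

(i) under (D), $v\asymp\bar\mu h+\phi(1/t)\min\{tU,h\}$;

(ii) under (KO$^+$), $h\lesssim tU$ and $v\asymp\phi(1/t)h$. Moreover, (KO) holds.

In both cases $v(t/4)\le C_0v(t)$.

*Proof.* (i) Put $A=\bar\mu h+t\phi(1/t)U$, so that $A(t/4)\lesssim A(t)$. By (3.2), (2.2) and $tf(g(t/2))\le4v(t/4)$,
$$v(t)\le C_\varepsilon A(t)+\varepsilon v(t/4).$$
Since $sv(s)$ is bounded, iteration with a small $\varepsilon$ gives $v\lesssim A$. Combine this with (3.2) and (3.3).

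(ii) Put $Y(t)=\int_0^tU\asymp tU(t)$. We have $\bar\mu(s)/s\lesssim f(U(s))/Y(s)$. Hence, for $y>0$,
$$\int_0^tf^{-1}\big(y\bar\mu(s)/s\big)\,ds\lesssim\int_0^tU\big(1+(y/Y)^{1-\theta}\big)\lesssim Y(t)+y^{1-\theta}Y(t)^\theta.$$
This gives (KO), and with (3.4) it gives $h\lesssim Y$. Now use (3.2) and (3.3). ∎

**Lemma 3.4.** If $g$ is a profile, then $L\mathcal Eg=-\mathcal Ef(g)$. There is $\varepsilon_0>0$ such that $\varepsilon_0\mathcal E(g+\tilde g)$ is a subsolution for all profiles $g,\tilde g$.

*Proof.* By (2.3), $\mathcal Eg\in L^1_\varphi$. Since $g(t)\lesssim1/t$ near $0$, both $\mathcal Eg$ and $\mathcal Ef(g)$ are locally bounded.

For $\xi\in C_c^\infty(D)$, the measure $\int\mathbb P_x(\tau\in dt)\xi(x)\,dx$ has the density $\psi(t)=-\int P_t\Delta\xi$. This function is smooth, vanishes to infinite order at $0$, and decays exponentially together with its derivatives. Replacing $\xi$ by $P_s\xi$ replaces $\psi$ by $\psi(\cdot+s)$. Hence
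$$\int\mathcal Eg\,L\xi=-\int_0^\infty g(t)\Big[b\psi'(t)+\int_0^\infty\psi'(t+s)\bar\mu(s)\,ds\Big]dt=-\int v\psi'=-\int f(g)\psi.$$
This is the first claim.

For the second, let $G=g+\tilde g$. By (2.2), $\mathcal Ef(G)\ge f(\mathcal EG/2)$. Therefore
$$f(\varepsilon_0\mathcal EG)\le(2\varepsilon_0)^{1+m}2^{1+M}\mathcal E\big(f(g)+f(\tilde g)\big).$$
The coefficient is at most $\varepsilon_0$ when $\varepsilon_0$ is small. ∎

## 4. Large solutions

We measure solutions by
$$F_k(u)=\int_{\{\delta>2^{-k}\}}f(u)\varphi.$$
By Lemma 2.1 there is $R=4^{k_0}$ with $\omega(Rt)-\omega(t)\gtrsim t$ whenever $Rt\le1$. Sum over the layers $\{R^it_k<\delta^2\le R^{i+1}t_k\}$ and use $\mathcal Eg\gtrsim g(\delta^2)$. For every profile $g$ this gives
$$u\ge\varepsilon_0\mathcal Eg\quad\Longrightarrow\quad v(t_{k-k_0})\le v(1)+CF_k(u),\qquad k>k_0.\tag{4.1}$$

### 4.1. Construction of barriers

**Lemma 4.1.** Let $q_k>0$ be nondecreasing and $y\in\ell^1$. Suppose that, for $k\ge1$,
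$$S_{k+1}-S_k\ge q_ky_k,\qquad S_k\le C_1\mathcal A_k(y).$$
If $\limsup S_k\le0$, then $S_k\le0$ for all $k$, and $\sum y_k\le-S_1/q_1$.

*Proof.* If some term is positive, then $S$ attains a positive maximum at some $k$. Then $y_k\le0$. Summation by parts gives
$$\sum_{l=k}^ny_l\le\sum_{l=k}^n\frac{S_{l+1}-S_l}{q_l}=\frac{S_{n+1}-S_k}{q_n}+\sum_{l=k+1}^n(S_l-S_k)\Big(\frac1{q_{l-1}}-\frac1{q_l}\Big)\le0.$$
So $S_k\le C_1\mathcal A_k(y)\le0$, a contradiction. The last claim follows by the same summation by parts, started at $1$. ∎

A *barrier* consists of a positive nondecreasing sequence $(G_k)_{k\ge1}$ with $\sum t_kG_k<\infty$, and numbers $\eta\ge0$ and $V_1>0$, such that
$$\mathcal A_k\big((t_lG_l)_l\big)+\eta\beta_k\le C_*V_k,\qquad\text{where }V_{k+1}=V_k+t_kf(G_k).\tag{4.2}$$

**Lemma 4.2.** Fix a barrier, and let $\Lambda\ge1$ satisfy $\Lambda^m\ge C_1\max\{4,2C_*\}$. Let $u$ be a subsolution, and assume one of the following:

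(a) $a_k(u)\le\Lambda t_kG_k$ for large $k$;

(b) $\sup_kF_k(u)<\infty$ and $V_k\to\infty$;

(c) $\eta>0$ and $G_k\ge U(t_k)$ for large $k$.

Then $F_k(u)\lesssim\Lambda^{1+m}V_k$ for all $k$. Moreover, $\|u\|_{L^1_\varphi}$ is bounded in terms of $\Lambda$ and the barrier.

*Proof.* Choose $c_1\ge1$ with $\int_{D_k}\varphi\le c_1t_k$. Put
$$q_k=\Lambda^mf_1(G_k),\qquad y_k=a_k(u)-2c_1\Lambda t_kG_k,\qquad S_k=F_k(u)-c_1\Lambda^{1+m}V_k.$$
By (2.2), $S_{k+1}-S_k\ge q_ky_k$. By Lemma 2.3 and (4.2),
$$S_k\le C_1\big(\mathcal A_k(y)-\eta\beta_k\big).$$
In cases (a) and (b) it follows at once that $S_k\le0$ for large $k$.

In case (c), for large $k$ we have $S_k\le C_1\phi_ky_k$ and $q_k\ge C_1\phi_{k+1}$. If $S_k>0$ for such a $k$, then $y_k>0$ and $S_{k+1}\ge q_ky_k>0$. Hence $y_{k+1}\ge y_k$. By induction this contradicts $y\in\ell^1$.

Lemma 4.1 now bounds $F_k(u)$ and $\sum a_k(u)$. Lemma 2.3 with $k=1$ bounds the rest of the norm. ∎

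Fix $\kappa\in(0,1/8]$. When Lemma 3.3 applies, require also $\kappa\le1/(2C_0)$. Put
$$\hat v(t)=\sum_{i\ge0}\kappa^iv(4^{-i-1}t).$$
Under (D) or (KO$^+$), every profile then has $\hat v\asymp v$ on $(0,1]$.

**Lemma 4.3.** Let $N$ be large, depending only on $\kappa$ and $M$. For a nonzero extended profile, put
$$G_k=\sup_{i\ge0}(\kappa/4)^ig(t_{k+i}),\qquad V_1=v(1)+f(G_1).$$
Together with $\eta$, these form a barrier. Moreover,
$$v(t_k)\lesssim V_k\lesssim\hat v(t_k),\qquad \mathcal Eg\lesssim G_k\ \text{ on }D_k.$$
All constants, including $C_*$, are independent of the profile.

*Proof.* From the definition,
$$G_k\le G_{k+1}\le4G_k/\kappa,\qquad \eta+\sum_{l\ge k}t_lG_l\lesssim h(t_k).$$
Hence $V_{k+1}\le C'V_k$ with $C'=C'(\kappa,M)$, and $v(t_k)\le3V_{k+1}\lesssim V_k$. The bound $V_k\lesssim\hat v(t_k)$ follows by summing
$$t_lf(G_l)\le\tfrac43\sum_i\kappa^i\big(v(t_{l+i+1})-v(t_{l+i})\big).$$
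The bound on $\mathcal Eg$ follows from (2.3).

It remains to check (4.2). If $G_k\ge U(t_k)$, then $\phi_kt_kG_k\le t_kf(G_k)\lesssim V_k$. Otherwise $t_kG_k\lesssim\min\{t_kU(t_k),h(t_k)\}$, and (3.3) gives the same bound.

For $s\le t$, (3.2) gives
$$\bar\mu(s)h(t)\le\bar\mu(s)h(s)+t\bar\mu(s)g(s)\le(1+t/s)v(s).$$
Since $\beta_k\le\sum_{i\ge0}4^{-Ni}\bar\mu(t_{k+i+1})$, we obtain
$$\beta_kh(t_k)\lesssim\sum_i4^{-(N-1)i}V_{k+i+1}\lesssim V_k,$$
provided that $4^{N-1}\ge2C'$. ∎

We fix such an $N$ from now on.

**Lemma 4.4.** Assume (KO). Then the subsolutions are bounded in $L^1_\varphi$. There is a profile $g^*$, possibly zero, such that every subsolution satisfies $F_k(u)\lesssim\hat v^*(t_k)$. It is a limit of extended profiles with $\eta>0$.

*Proof.* Let $Z(t)$ be the integral in (KO), taken over $(0,t)$. By (3.4), extended profiles with $\eta\le1$ satisfy $h(1)\lesssim1$ and $\int_0^tg\lesssim Z(t)$ for $t\le1$. So Lemma 3.2(i), with $\Lambda=1/n$ and small $T$, gives extended profiles with $0<\eta_n\le1/n$. As in that lemma, a subsequence converges. The limit $g^*$ has no mass at $0$, so it is a profile.

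Take the barrier of the $n$-th extended profile, and choose $k^*$ with $\sum_{k\ge k^*}t_kU(t_k)\le\eta_n$. For $k\ge k^*$, replace $G_k$ by $\max\{G_k,U(t_k)\}$. The added mass is at most $\eta_n$, and $\phi_kt_kU(t_k)\lesssim v^n(t_k)$ for $k\ge k^*$ by (3.3). So we still have a barrier, with $C_*$ independent of $n$ and $k^*$. The numbers $V_k$ are unchanged for $k\le k^*$.

Lemma 4.2(c) gives the bound in $L^1_\varphi$. As $k^*$ can be arbitrarily large, it also gives $F_k(u)\lesssim\hat v^n(t_k)$ for all $k$. Let $n\to\infty$, using $v^n(t)\lesssim1/t$ and $\kappa\le1/8$. ∎

### 4.2. Existence of a large solution

**Lemma 4.5.** Assume (I).

(i) If there is a barrier with $V_k\to\infty$, then $g_\infty$ is a profile, and $v_\infty(t_{k-k_0})\le CV_k$ for $k>k_0$. Here $C$ depends on the barrier.

(ii) If $g_\infty$ is a profile, then for every profile $g$ there is a large solution $u^g\ge\varepsilon_0\mathcal E(g+g_\infty)$ with $F_k(u^g)\lesssim\hat v(t_k)+\hat v_\infty(t_k)$.

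(iii) If $\bar u$ is a large supersolution, then $g_\infty$ is a profile and $u^0\le\bar u$.

*Proof.* (i) The subsolutions $\varepsilon_0\mathcal Eg_j$ satisfy condition (b) of Lemma 4.2, by (2.3) and $\int_0^1f(g_j)\le j$. Apply that lemma, and then (2.3) and (4.1).

(ii) Put $\underline u=\varepsilon_0\mathcal E(g+g_\infty)$ and $\zeta=-L\underline u-f(\underline u)\ge0$. By Lemma 2.5 there is a nondecreasing sequence of bounded functions $z_n\ge0$ with
$$Lz_n+f(\underline u+z_n)-f(\underline u)=\zeta\wedge n.$$
Thus $u_n=\underline u+z_n$ is a subsolution.

By superadditivity of $f$, the sum of the barriers of $g$ and $g_\infty$ is a barrier. (If $g=0$, use the barrier of $g_\infty$.) Its sequence $G_k$ tends to infinity, so Lemma 4.2(a) applies to $u_n$ with $\Lambda$ independent of $n$. By monotone convergence, $u^g=\lim u_n$ has the stated properties.

(iii) Near the boundary, $\varepsilon_0\mathcal Eg_j\le\varepsilon_0jP^\phi_D\sigma\le\bar u$. By Lemma 2.4, $\varepsilon_0\mathcal Eg_j\le\bar u$ in $D$. Hence $g_\infty$ is a profile and $\varepsilon_0\mathcal Eg_\infty\le\bar u$.

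Let $u_n$ be as in (ii) with $g=0$, and let $0<c<1$. The subsolution $cu_n$ lies below $\varepsilon_0\mathcal Eg_\infty$ near the boundary, because $z_n$ is bounded. So $cu_n\le\bar u$ in $D$. Let $c\to1$ and $n\to\infty$. ∎

**Theorem 4.6.** Assume (I).

(i) Problem (1.1) has a solution if and only if a large profile exists. In that case $u^0$ is the minimal solution.

(ii) If (KO) holds, then (1.1) has a maximal solution. If (KO) fails, then the set of solutions of (1.1) is either empty or unbounded in $L^1_\varphi$.

*Proof.* Part (i) follows from Lemmas 4.3 and 4.5.

Suppose that (KO) fails and that (1.1) has a solution. Lemma 3.2(i) gives profiles $g$ with $h(1)$ arbitrarily large. The corresponding solutions $u^g$ are unbounded in $L^1_\varphi$ by (2.3).

Suppose that (KO) holds. By (3.4), $h_j(1)\lesssim1+h_j(1)^{1-\theta}$. So $g_\infty$ is a profile and large solutions exist. Let $u_1,u_2$ be two of them, and put
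$$w=u_1+u_2,\qquad \zeta=f(w)-f(u_1)-f(u_2)\ge0.$$
Lemma 2.5 gives a nondecreasing sequence of bounded $z_n\ge0$ with
$$Lz_n+f(w)-f\big((w-z_n)^+\big)=\zeta\wedge n.$$
Then $w-z_n$ is a supersolution that exceeds $u_1$ and $u_2$ near the boundary. By Lemma 2.4 it does so everywhere. Its limit is a large solution above both.

The large solutions therefore form a directed set, which is bounded by Lemma 4.4. Choose an increasing sequence whose norms tend to the supremum. Its limit is the maximal solution. ∎

### 4.3. Uniqueness

**Theorem 4.7.** Assume (I), and either (D) or (KO$^+$). Suppose that a large profile exists. Then (1.1) has exactly one solution if and only if any two large profiles have comparable fluxes on $(0,1)$.

*Proof.* By Lemmas 3.3, 4.3 and 4.5(i), $v_\infty\lesssim v$ for every large profile. So the condition says that $v\lesssim v_\infty$ for every profile. If the solution is unique, then $u^g=u^0$, and this inequality follows from (4.1) and Lemma 4.5(ii).

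For the converse we prove the following.

*Claim. A large solution $u$ with $F_k(u)\lesssim v_\infty(t_k)$ equals $u^0$.*

Given the claim, the condition implies $u^g=u^0$ for every profile $g$. Hence $h(1)$ is bounded over all profiles, and (KO) holds by Lemma 3.2(i). By Lemma 4.4, every large solution then satisfies $F_k(u)\lesssim v^*(t_k)\lesssim v_\infty(t_k)$. So it equals $u^0$.

*Step 1: $u\le\Lambda u^0$ for some $\Lambda$.* Put
$$\gamma_k=g_\infty(t_k),\qquad n_k=\sum_{l\ge k}t_l\gamma_l,\qquad X_k=v_\infty(1)+\sum_{1\le l<k}t_lf(\gamma_l).$$
Lemma 3.3 gives $X_k\asymp v_\infty(t_k)$, and then Lemma 4.3 gives $\mathcal A_k((t_l\gamma_l)_l)\lesssim X_k$.

Since $n_k\to0$ and $X_k\to\infty$, we can choose $1=l_0<l_1<\cdots$ with $n_{l_{i+1}}\le n_{l_i}/4$ and $X_{l_{i+1}}\ge2X_{l_i}$. Put $\alpha_k=2^i$ for $l_i\le k<l_{i+1}$, and
$$X_k'=v_\infty(1)+\sum_{1\le l<k}\alpha_lt_lf(\gamma_l).$$
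Then $\sum_{l\ge k}\alpha_lt_l\gamma_l\le5\alpha_kn_k$ and $X'_k\ge\alpha_kX_k/4$. Consequently
$$\mathcal A_k\big((\alpha_lt_l\gamma_l)_l\big)\le C_2X'_k,\qquad X_k'/X_k\to\infty.$$

For $\Lambda\ge1$, let
$$w=(u-\Lambda u^0)^+,\qquad e=\big(f(u)-\Lambda f(u^0)\big)\mathbf 1_{\{w>0\}}.$$
Lemma 2.2 gives $Lw+e\le0$, and (F) gives $\Lambda^mf_1(u^0)w\le e\le f(u)$. On $D_k$ we have $f_1(u^0)\ge c_2f_1(\gamma_k)$. Fix $\Lambda$ with $c_2\Lambda^m\ge C_1C_2$. For $\varepsilon>0$ put
$$q_k=c_2\Lambda^mf_1(\gamma_k),\qquad y_k=a_k(w)-\varepsilon\alpha_kt_k\gamma_k,\qquad S_k=\int_{\{\delta>2^{-k}\}}e\varphi-\varepsilon c_2\Lambda^mX_k'.$$
By Lemma 2.3, these satisfy the two inequalities of Lemma 4.1. Also $S_k\to-\infty$, because $F_k(u)\lesssim X_k$. Hence $S_k\le0$ for all $k$ and all $\varepsilon$. So $e=0$ and $w=0$.

*Step 2: $u=u^0$.* Suppose that $A=\operatorname{ess\,sup}u/u^0>1$. Choose $A'\in(1,A)$ with
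$$A-A'\le c/2,\qquad\text{where }c=(A')^{1+m}-A'.$$
The function $z=(u-A'u^0)^+$ satisfies $Lz\le-cf(u^0)\mathbf 1_{\{z>0\}}$ by Lemma 2.2. Hence $\bar u=u^0-z/c\ge u^0/2$ satisfies
$$L\bar u\ge-f(u^0)\mathbf 1_{\{z=0\}}\ge-f(\bar u).$$
Thus $\bar u$ is a large supersolution. Lemma 4.5(iii) gives $z=0$, contrary to the definition of $A$. So $u\le u^0$, and minimality finishes the proof. ∎

### 4.4. Explicit conditions and the explosion rate

**Theorem 4.8.** Assume (KO$^+$) or (I$^+$). Then (1.1) has a solution if and only if (I) and (KO) hold. The solution is unique under (KO$^+$), and also under (I$^+$) together with (D).

If in addition (WSC) holds, then for $t=\delta(x)^2\le1$ the solution satisfies
$$u(x)\asymp J(t)\pi(t)\ \text{ under (KO}^+),\qquad u(x)\asymp f^{-1}\Big(\frac{H(t)\phi(1/t)}t\Big)\ \text{ under (I}^+).$$
Here $J(t)$ and $H(t)$ are the positive roots of
$$J=\int_0^tf(J\pi(s))\,ds,\qquad H=\int_0^t\Big[U(s)+f^{-1}\Big(\frac{H\bar\mu(s)}s\Big)\Big]ds.$$

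*Proof.* Sufficiency is Theorem 4.6. Below, $t\le1$.

For a large profile, choose $t'<t$ with $v(t')=2v(t)$. Since $g\lesssim v\pi$,
$$v(t)=\int_{t'}^tf(g)\lesssim\int_0^tf\big(v(t)\pi(s)\big)\,ds.\tag{4.3}$$

*The case (KO$^+$).* Let $g$ be a nonzero profile and put $A=h/t$. Then $g\le A\lesssim U$ and $A\asymp v\pi$ by Lemma 3.3. Since $tA'=g-A\le0$, (F) gives
$$\big(tf(A)\big)'\le-mf(A)+(1+m)f_1(A)g\le-\tfrac m2f(A)+Cf(g).$$
Also $tf(A)=f_1(A)h\lesssim v$. Integrating, we obtain
$$\int_t^1f(v\pi)\lesssim v(t).$$
Consider the interval $\{s\le t:2^iv(t)\le v(s)<2^{i+1}v(t)\}$, $i\ge0$. By (F) and the last bound, the integral of $f(v(t)\pi(s))$ over it is $\lesssim2^{-im}v(t)$. Summing over $i$ gives the reverse of (4.3), and in particular (I).

If (1.1) has a solution, then $g^*\ne0$ in Lemma 4.4, so (I) is necessary. For every large profile, the two inequalities and (F) give $v\asymp J$. Theorem 4.7 gives uniqueness.

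*The case (I$^+$).* Here (I) holds. If (1.1) has a solution, then a large profile exists. For any large profile, (4.3) gives $v\lesssim tf(v\pi)$. Hence $v\gtrsim t\phi(1/t)U$, and $h\gtrsim tU$ by (3.2). It follows that $tf^{-1}(v/t)\lesssim h$. Now (3.5) and $v\gtrsim\bar\mu h+t\phi(1/t)U$ yield
$$\int_0^t\Big[U(s)+f^{-1}\Big(\frac{h(s)\bar\mu(s)}s\Big)\Big]ds\lesssim h(t).$$
Consider the interval $\{2^{-i-1}h(t)<h(s)\le2^{-i}h(t)\}$, $i\ge0$. By the last bound, the integral of $f^{-1}(h(t)\bar\mu(s)/s)$ over it is $\lesssim2^{-i\theta}h(t)$. Summing over $i$ gives the reverse of (3.4).

Hence (KO) holds, and $h\asymp H$ by (F). Under (D), Lemma 3.3(i) and Theorem 4.7 give uniqueness.

*The rate.* Assume (WSC) and let $g=g_\infty$. Then $v\asymp\phi(1/t)h$ by (3.2). We claim that
$$g\asymp\Theta:=\min\{h/t,\ f^{-1}(v/t)\}.$$
The upper bound follows from $tg\le h$ and $tf(g(t))\le2v(t/2)$.

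For the lower bound, suppose that $g(t)\le\Theta(t)/(2Q)$, where $Q\ge1$ and $Qt\le1$. Then $h(Qt)\le2h(t)$ and $v(Qt)\ge v(t)/2$. This gives $\phi(1/t)\lesssim\phi(1/(Qt))$, which contradicts (WSC) for large $Q$. As $g$ is positive, the claim follows.

Thus $g(t/4)\lesssim g(t)$. By (2.3), $\mathcal Eg\asymp g(\delta^2)$ and $\mathcal Ef(g)\lesssim f(g(\delta^2))$. So a large multiple of $\mathcal Eg$ is a large supersolution, and Lemma 4.5 gives $u^0\asymp g(\delta^2)$.

Finally, under (KO$^+$) we have $\Theta\asymp h/t\asymp J\pi$. Under (I$^+$) we have $\Theta\asymp f^{-1}(v/t)$ and $v\asymp H\phi(1/t)$. ∎

**Remark 4.9.** (a) The Keller–Osserman condition of [4] reads $\int_r^\infty U^{-1}\lesssim rU^{-1}(r)$ in our notation. This is (KO$^+$). So the solution of [4] is the only one, and it is comparable to $J(\delta^2)P^\phi_D\sigma$.

(b) Let $\phi$ and $f$ vary regularly at infinity, with indices $s\in[0,1]$ and $p>1$. If $p>1+s$, Karamata's theorem gives (KO$^+$). Otherwise $p(1-s)<1$, and Potter's bounds give (I$^+$). So the existence criterion of Theorem 4.8 always applies.

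(c) Take $f(y)=y^p$ and $0<s<1$, in any domain satisfying (T). For $\phi(\lambda)=\lambda^s$, a solution exists exactly when $1+s<p<1/(1-s)$. For $\phi(\lambda)=\lambda+\lambda^s$, one exists exactly when $p>2$. In both cases it is unique. For $\phi(\lambda)=\log(1+\lambda)$ there is none.

### 4.5. Failure of uniqueness

**Theorem 4.10.** Let $f(y)=y^{3/2}$. There are complete Bernstein functions $\phi^{(0)}$ and $\phi^{(1)}$ that satisfy (WSC) and (I) and have the following properties in every domain satisfying (T).

(i) For $\phi^{(0)}$, (KO) fails, and (1.1) has infinitely many solutions and no maximal one.

(ii) For $\phi^{(1)}$, (KO) holds, and the minimal and maximal solutions differ.

*Proof.* Fix $\vartheta\in\{0,1\}$ and a large integer $n_0$. Put $\ell(k)=k/2$ for $k\le n_0$. For $i\ge1$, continue $\ell$ from $n_{i-1}$ in two stages:

- with slope $1/4$, up to the first integer $k_i$ with $\ell(k_i)\le k_i/3+i$;
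- then with slope $3/4$, up to the first integer $n_i$ with $\ell(n_i)\ge n_i/2-\vartheta i$.

Then $k_i=3n_{i-1}+O(i)$ and $n_i=5n_{i-1}+O(i)$. Let
$$\phi(\lambda)=\phi^{(\vartheta)}(\lambda)=\sum_{k\ge0}4^{\ell(k)}\frac\lambda{\lambda+4^k}.$$
We have $\phi_k\asymp4^{\ell(k)}$, so (WSC) holds. Since $U(t)=\phi(1/t)^2$,
$$t_kf(\pi(t_k))\asymp4^{(k-3\ell(k))/2},\qquad t_kU(t_k)\asymp4^{2\ell(k)-k},\qquad t_kf^{-1}\big(\bar\mu(t_k)/t_k\big)\asymp4^{(2\ell(k)-k)/3}.$$
The first sequence has peaks of size $8^{-i}$ at $k_i$. The second has peaks of size $4^{-2\vartheta i}$ at $n_i$. All three decay geometrically away from their peaks. Thus (I) holds, and (KO) holds exactly when $\vartheta=1$.

Put $G_k=4^{2k_i/3+2i}$ for $k_i\le k<k_{i+1}$, and $G_k=1$ for $k<k_1$. Take $V_1=1$ and $\eta=0$. For $k_i<k\le k_{i+1}$ we have $V_k\asymp4^{3i}$ and
$$\phi_k\sum_{l\ge k}t_lG_l\lesssim\phi_{k_i}t_{k_i}G_{k_i}+\phi_{k_{i+1}}t_{k_{i+1}}G_{k_{i+1}}\lesssim4^{3i}.$$
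So this is a barrier with $V_k\to\infty$. By Lemma 4.5, large solutions exist and $v_\infty(t_{n_i})\lesssim4^{3i}$. Theorem 4.6 now proves (i).

Let $\vartheta=1$. Take an extended profile with $\eta>0$ and put $x_i=h(t_{n_i})$. The constants in this paragraph do not depend on the profile. For $k=n_i+r\le k_{i+1}$ with $r\ge0$, (3.3) gives
$$v(t_k)\gtrsim\phi_k\min\{4^{-2i-r/2},x_{i+1}\}.$$
By (3.2), $(v^{-1/2})'\lesssim\pi^{3/2}$. Moreover,
$$\int_{t_k}^{t_{n_i}}\pi^{3/2}\lesssim t_k\pi(t_k)^{3/2}\asymp\big(\phi_k4^{-2i-r/2}\big)^{-1/2}.$$
So $v(t_{n_i})$ satisfies the same lower bound as $v(t_k)$. Using (3.2) again,
$$x_i\ge c\,4^{r/4}\min\{4^{-2i-r/2},x_{i+1}\},$$
with $c$ independent of $r$ and $i$.

Fix $r$ with $c\,4^{r/4}\ge16$. The inequality $x_i\ge4^{-2i-r/2}$ then passes from $i+1$ to $i$, for all $i\ge i_0(r)$. It holds for large $i$, because $x_i\ge\eta$. Hence it holds for all $i\ge i_0(r)$, and it passes to the limit $g^*$ of Lemma 4.4. Therefore
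$$v^*(t_{n_i})\gtrsim\phi_{n_i}4^{-2i}\asymp4^{n_i/2-3i}.$$
So $g^*$ is large and $v^*/v_\infty$ is unbounded. Theorems 4.6 and 4.7 give (ii). ∎
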